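\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\vep}{\varepsilon}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\vm}{\mathrm{VM}}
\newcommand{\LV}{\mathrm{LV}}

\title{A short proof of the complete convergence theorem\\ for voter model perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the complete convergence theorem of Cox and Perkins for cancellative voter model perturbations in $d\ge3$ and for the symmetric Lotka--Volterra model in $d\ge2$. A single argument, based on the annihilating dual alone, covers all $d\ge2$. It needs only second moments and uses no monotonicity, reaction diffusion limit or superprocess limit.
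\end{abstract}

\noindent\emph{AMS subject classifications.} 60K35, 82C22.\\
\emph{Key words.} Complete convergence theorem, Lotka--Volterra, voter model perturbation, annihilating dual, Lipschitz percolation.

\section{Introduction}

Cox and Perkins \cite{CP14} found the limit law, from every initial state, for a class of spin-flip systems close to the voter model. Their proof rests on two long scaling-limit analyses \cite{CDP,CMP} and on a growth theorem for annihilating systems \cite{H99,SS}. We prove their theorems without these inputs. The leading example is the competition model of Neuhauser and Pacala \cite{NP}, which we describe first.

Fix a probability kernel $p$ on $\Z^d$ such that
\begin{equation}\label{p}
p(0)=0,\quad p\text{ is symmetric and irreducible, with covariance }\sigma^2I,\ 0<\sigma^2<\infty .
\end{equation}
We write $|x|=\max_i|x_i|$. For $\xi\in\{0,1\}^{\Z^d}$ let $f_i(x,\xi)=\sum_yp(y)1\{\xi(x+y)=i\}$. The voter model has flip rates $c_\vm(x,\xi)=f_{1-\xi(x)}(x,\xi)$. In the symmetric Lotka--Volterra model $\LV(\alpha)$, a site of type $i$ flips at rate $f_{1-i}(f_i+\alpha f_{1-i})$. Equivalently,
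\begin{equation}\label{LV}
c_\LV=\alpha c_\vm+(1-\alpha)f_0f_1 .
\end{equation}

The constant configurations $\zero,\one$ are traps for every system considered here. Let $\beta_0(\xi)$ and $\beta_1(\xi)$ be the probabilities that the process started from $\xi$ ever reaches $\zero$ and $\one$, and put $\beta_\infty=1-\beta_0-\beta_1$. A law has the \emph{coexistence property} if almost every configuration has infinitely many sites of each type. Let $\mu_{1/2}$ be product measure with density $1/2$.

\begin{defn}
\emph{Complete convergence with coexistence} holds if the process started from $\mu_{1/2}$ has a weak limit $\nu_{1/2}$ with the coexistence property, and for every initial state $\xi$,
\begin{equation}\label{CC}
\xi_t\Rightarrow\beta_0(\xi)\delta_\zero+\beta_\infty(\xi)\nu_{1/2}+\beta_1(\xi)\delta_\one\qquad\text{as }t\to\infty .
\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 1.1]{CP14}}]\label{thmLV}
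Let $d\ge2$. There is an $\alpha_c<1$ such that complete convergence with coexistence holds for $\LV(\alpha)$ whenever $\alpha_c<\alpha<1$. The law $\nu_{1/2}$ is translation invariant and symmetric in the two types, and it is the only stationary law with the coexistence property.
\end{thm}

The general theorem needs two more definitions. A \emph{voter model perturbation} is a family of nonnegative rates $c_\vep=c_\vm+\vep^2c^*_\vep$, $0<\vep\le\vep_0$, for which $\zero$ is a trap and
\begin{equation}\label{vmp}
c^*_\vep(x,\xi)=-\vep_1^{-2}c_\vm(x,\xi)+E\,g^\vep_{1-\xi(x)}\bigl(\xi(x+Z^1),\dots,\xi(x+Z^{N_0})\bigr).
\end{equation}
Here $\vep_1\in(0,\infty]$, the $Z^j$ are random sites with $E|Z^j|^2<\infty$, and $g_i^\vep\to g_i$ on $\{0,1\}^{N_0}$ as $\vep\to0$. Let $c^*$ be given by \eqref{vmp} with $g_i$ in place of $g_i^\vep$. For $d\ge3$ let $\langle\cdot\rangle_u$ denote expectation under the translation invariant extremal voter equilibrium of density $u$, and put
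\[
f(u)=\bigl\langle(1-2\xi(0))\,c^*(0,\xi)\bigr\rangle_u .
\]

For finite $A\subset\Z^d$ let $H(\xi,A)=\prod_{y\in A}(2\xi(y)-1)$. A rate function is \emph{cancellative} if
\begin{equation}\label{canc}
c(x,\xi)=\tfrac12\sum_Ar(A)\bigl(1-H(\xi,\{x\})H(\xi,x+A)\bigr)
\end{equation}
for a measure $r$ on the nonempty finite sets with $\sum_A|A|r(A)<\infty$. (In \cite{CP14}, $r$ is written $k_0q_0$.) The set $\{0\}$ contributes nothing, so we take $r(\{0\})=0$. The voter model corresponds to $r=p$, viewed as a measure on singletons.

\begin{thm}[{\cite[Theorem 1.2]{CP14}}]\label{thmVMP}
Let $d\ge3$, and let $c_\vep$ be a cancellative voter model perturbation with $f'(0)>0$. Then complete convergence with coexistence holds for all sufficiently small $\vep$.
\end{thm}

The statements in \cite{CP14} also assume exponential tails for $p$ and the $Z^j$, and a rate of convergence for $g_i^\vep$. We do not need these assumptions. Both theorems will be read off from the following one.

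\begin{thm}\label{thmmain}
Let $d\ge2$ and $M<\infty$. For small $\lambda>0$ let $r_\lambda$ be a measure on the sets of odd cardinality at most $M$. Suppose that
\begin{gather}
|r_\lambda(A)-p(A)|\le\lambda b(A)\ \text{ for all }A,\quad\text{where }\sum_Ab(A)\Bigl(1+\max_{y\in A}|y|^2\Bigr)<\infty,\label{H1}\\
\liminf_{\lambda\to0}r_\lambda(A_0)/\lambda>0\quad\text{for some }A_0\text{ with }|A_0|\ge3.\label{H2}
\end{gather}
Then, for all sufficiently small $\lambda$, complete convergence with coexistence holds for the system \eqref{canc} with $r=r_\lambda$.
\end{thm}

\begin{rem}
In \cite{CP25}, Cox and Perkins treat two-dimensional cancellative perturbations that are monotone, have finite range, and have positive drift in a super-Brownian limit. That proof builds on the scheme of \cite{CP14}. Theorem~\ref{thmmain} requires neither monotonicity nor finite range.
\end{rem}

\begin{rem}[Comparison with earlier proofs]
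We keep the basic strategy of \cite{BDD,H99,SS,CP14}: if a large dual meets a well-mixed configuration, the parity of their intersection is nearly a fair coin. The savings come from three changes.

First, we stop the dual when it first becomes large. This removes the need to prove that it is large at all late times, and with it the irreducibility and nonstability arguments in Sections 2 and 3 of \cite{CP14}. A differential equation replaces the ``almost isolated sites'' of \cite{BDD,CP14}.

Second, we obtain the block estimate from the annihilating dual itself. Approximating a dual by a branching process and then taking second moments is an idea of \cite{DN,CDP}, and block arguments go back to \cite{BD}. Here the duality function is a product of signs, so it is enough to show that the product has many independent, nondegenerate factors. No limiting equation has to be identified.

Third, we start the block argument from a long row of good blocks and use the path counting of Lipschitz percolation \cite{DDGHS}. This replaces the comparison with independent oriented percolation and the restart arguments in Section 5 of \cite{CP14}.
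\end{rem}

The paper is arranged as follows. Section~\ref{seccrit} reduces complete convergence to the statement that large constant regions near a given site are unlikely. Section~\ref{secbrw} couples the dual to a branching random walk. Section~\ref{secblock} uses this coupling to verify the criterion and prove Theorem~\ref{thmmain}. Theorems~\ref{thmLV} and~\ref{thmVMP} are deduced in Section~\ref{seclast}. Apart from textbook probability, we quote only the graphical construction recalled below.

\section{A criterion for complete convergence}\label{seccrit}

In this section $d\ge2$, and $r$ is a finite measure on sets of odd and bounded cardinality. We use the standard construction of the system \eqref{canc}; see \cite[Chapter III]{G79} and \cite[Section III.4]{Lig}. Marks $(x,A)$ arrive as independent Poisson processes with rates $r(A)$, and at such a mark $2\xi(x)-1$ is replaced by $H(\xi,x+A)$. This defines a Feller process.

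The \emph{annihilating dual} $\zeta^B$ starts from a finite set $B$. At a mark $(x,A)$ with $x\in\zeta$ it jumps to $(\zeta\setminus\{x\})\,\Delta\,(x+A)$. It does not explode. If it reads the marks backward from time $t$, then
\begin{equation}\label{dual}
H(\xi_t,B)=H(\xi_0,\zeta^B_t),\qquad \zeta^{B\Delta B'}=\zeta^B\Delta\,\zeta^{B'} .
\end{equation}
Two duals \emph{touch} if they occupy a common site at the same time. A dual reads only the marks at the sites it occupies. Hence duals driven by the same marks can be coupled with independent duals so that they agree until the first touch.

Put $e(B)=P(\zeta^B_t=\varnothing\text{ for some }t)$. Under $\mu_{1/2}$, \eqref{dual} gives $EH(\xi_t,B)=P(\zeta_t^B=\varnothing)$. The functions $H(\cdot,B)$ span the local functions, so the limit $\nu_{1/2}$ exists and
\begin{equation}\label{nu}
\int H(\xi,B)\,d\nu_{1/2}=e(B).
\end{equation}
It is stationary, translation invariant and symmetric in the two types.

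\begin{prop}\label{crit}
Assume the following.
\begin{itemize}
\item[(i)] The set $\cN=\{y:r(\{y\})r(\{-y\})>0\}$ generates $\Z^d$, and $r(A_0)>0$ for some $A_0$ with $|A_0|\ge3$.
\item[(ii)] There is a $T>0$ such that for every $\delta>0$ there are a nonempty cylinder set $G$ and a finite $\Lambda\subset\Z^d$ with
\[
\limsup_{j\to\infty}P_\xi(\xi_{jT}\text{ is constant on }x+\Lambda)\le\delta\qquad\text{for all }\xi\in G,\ x\in\Z^d .
\]
\end{itemize}
Then complete convergence with coexistence holds.
\end{prop}

We need two lemmas, both under assumption (i). The first plays the part of \cite[Lemma 3.4]{CP14}.

\begin{lem}\label{paint}
If $\xi\notin\{\zero,\one\}$, $s>0$ and $G$ is a nonempty cylinder set, then $P_\xi(\xi_s\in G)>0$.
\end{lem}

\begin{proof}
A \emph{move} copies the value at a site $x$ to $x+w$, where $w\in\cN$. Given finitely many moves, there is positive probability that they are, in order, the only marks before time $s$ at the sites involved and at the sites on which $G$ depends. So it suffices to reach $G$ by moves.

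There is a \emph{domino}, that is, a pair $x,x+u$ with $u\in\cN$ and $\xi(x)\ne\xi(x+u)$. Two moves, in a suitable order, translate it by any $w\in\cN$, changing only the sites of the new domino. Choose $v\in\cN$ not parallel to $u$, and call $y\cdot v$ the \emph{height} of $y$. The domino can be carried between any two positions. If the upward translations are made first, neither end drops below the lower of its initial and final heights.

List the sites on which $G$ depends as $x_1,\dots,x_k$, in order of increasing height, and choose values for them that lie in $G$. Bring the domino strictly above the height of $x_k$, and keep it there. For $i=1,\dots,k$ in turn, place the end with the value required at $x_i$ on $x_i+mv$, with $m$ large, and copy this value down to $x_i+(m-1)v,\dots,x_i$. This disturbs neither the domino nor $x_1,\dots,x_{i-1}$.
\end{proof}

\begin{lem}\label{parity}
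Fix $T>0$ and a finite $\Lambda$. There are numbers $\eta_k\to0$ such that $|E_\xi H(\xi_t,B)|\le\eta_k$ whenever $2\le t\le T+2$, $|B|\ge k$, and $\xi$ is nonconstant on $x+\Lambda$ for at least half of the sites $x\in B$.
\end{lem}

\begin{proof}
Let $m(s)=E_\xi H(\xi_s,B)$ and $\Gamma_s=\sum_{x\in B}c(x,\xi_s)$. Every flip in $B$ changes the sign of $H(\cdot,B)$, so
\begin{equation}\label{ode}
m'(s)=-2m(s)E\Gamma_s-2\operatorname{Cov}\bigl(\Gamma_s,H(\xi_s,B)\bigr).
\end{equation}
The function $(s,\xi)\mapsto E_\xi c(0,\xi_s)$ is continuous. By Lemma~\ref{paint} it is positive on the compact set where $1\le s\le T+2$ and $\xi$ is nonconstant on $\Lambda$. Hence $E\Gamma_s\ge\theta|B|$ for such $s$, where $\theta>0$ depends only on $r,T,\Lambda$.

For fixed $A,A'$, the probability that independent duals from $x+A$ and $y+A'$ touch by time $T+2$ tends to $0$ as $|x-y|\to\infty$. By \eqref{canc} and \eqref{dual}, the covariance of $c(x,\xi_s)$ and $c(y,\xi_s)$ therefore tends to $0$, uniformly in $\xi$ and $s\le T+2$. Thus $\operatorname{Var}\Gamma_s=o(|B|^2)$ uniformly. Solving \eqref{ode} on $[t-1,t]$ gives
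\[
|m(t)|\le e^{-2\theta|B|}+\frac{1}{\theta|B|}\sup_{s\le T+2}(\operatorname{Var}\Gamma_s)^{1/2},
\]
which tends to $0$ as $|B|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
Fix $\delta>0$ and take $G,\Lambda$ from (ii). Let $G^*$ be the union of the translates of $G$. Then (ii) holds for all $\xi\in G^*$. In particular $\beta_0+\beta_1\le\delta$ on $G^*$.

Suppose first that $\xi\in G^*$ and $|B|\ge k$. By Markov's inequality, the probability that $\xi_{jT}$ is constant on $x+\Lambda$ for more than half of the $x\in B$ has $\limsup$ at most $2\delta$. Write a large $t$ as $jT+s$ with $2\le s\le T+2$. The Markov property and Lemma~\ref{parity} give
\begin{equation}\label{large}
\limsup_{t\to\infty}|EH(\xi,\zeta^B_t)|\le2\delta+\eta_k .
\end{equation}

Now fix a finite set $A$, and let $\tau_k$ be the first time that $\zeta^A$ is empty or has at least $k$ particles. This time is a.s.\ finite. Indeed, fix $v\in\cN$. From any nonempty state, moving a particle that maximizes $x\cdot v$ a large fixed number of steps along $v$, and then applying $A_0$ to it, adds at least two particles. This sequence of marks has probability bounded below on states with fewer than $k$ particles. The strong Markov property at $\tau_k$, Fatou's lemma and \eqref{large} now yield
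\[
\limsup_{t\to\infty}\bigl|EH(\xi,\zeta^A_t)-P(\zeta^A_{\tau_k}=\varnothing)\bigr|\le2\delta+\eta_k .
\]
A dual that dies out stays bounded, so $P(\zeta^A_{\tau_k}=\varnothing)\to e(A)$ as $k\to\infty$. Therefore
\begin{equation}\label{onG}
\limsup_{t\to\infty}|E_\xi H(\xi_t,A)-e(A)|\le2\delta\qquad\text{for }\xi\in G^*.
\end{equation}

For general $\xi$ put
\[
\Phi(\xi)=(-1)^{|A|}\beta_0(\xi)+e(A)\beta_\infty(\xi)+\beta_1(\xi),\qquad
\Psi(\xi)=\limsup_{t\to\infty}|E_\xi H(\xi_t,A)-\Phi(\xi)| .
\]
Then $\Psi(\zero)=\Psi(\one)=0$, and $\Psi\le4\delta$ on $G^*$ by \eqref{onG}. Every nonconstant $\xi$ has a translate that is nonconstant on $\{0,e_1,\dots,e_d\}$, where the $e_i$ are the unit vectors. Lemma~\ref{paint} and compactness thus give $\inf_{\xi\ne\zero,\one}P_\xi(\xi_1\in G^*)>0$. So the first integer time $\tau$ with $\xi_\tau\in G^*\cup\{\zero,\one\}$ is a.s.\ finite. Since $\Phi(\xi)=E_\xi\Phi(\xi_\tau)$, the strong Markov property and Fatou's lemma give $\Psi(\xi)\le E_\xi\Psi(\xi_\tau)\le4\delta$. As $\delta$ is arbitrary, $\Psi\equiv0$. By \eqref{nu}, this is \eqref{CC}.

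Finally, $\mu_{1/2}(G^*)=1$, so (ii) and Fatou's lemma give $\nu_{1/2}(\{\zero,\one\})\le\delta$ for every $\delta>0$. The other configurations with finitely many sites of one type form a countable set, and each has infinitely many translates. By translation invariance they carry no mass either.
\end{proof}

\section{The annihilating dual as a branching random walk}\label{secbrw}

From now on we work under the hypotheses of Theorem~\ref{thmmain}, with $\lambda$ small. Positive constants $c,C$ may change from line to line and do not depend on $\lambda$. Define the symmetric jump rates
\[
p_\lambda(y)=\min\{p(y),r_\lambda(\{y\}),r_\lambda(\{-y\})\}.
\]
Then $p_\lambda\le p$, $p_\lambda\to p$, and $0\le r_\lambda(A)-p_\lambda(A)\le\lambda(2b(A)+b(-A))$. Split the marks into \emph{ordinary} marks, with rates $p_\lambda$, and \emph{rare} marks, with rates $r_\lambda-p_\lambda$. Between rare marks the dual is a system of annihilating random walks.

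\subsection{Random walk estimates}

A \emph{walk} will mean a random walk $X$ with jump rates $p_\lambda$. Let $P_u(x)=P(X_u=x\mid X_0=0)$. The exponent $\psi_\lambda(\theta)=\sum_yp_\lambda(y)(1-\cos\theta\cdot y)$ lies between $c|\theta|^2$ and $C|\theta|^2$ on $[-\pi,\pi]^d$. By dominated convergence, $u\psi_\lambda(\theta/\sqrt u)\to\sigma^2\theta\cdot\theta/2$ as $u\to\infty$ and $\lambda\to0$. Fourier inversion and Doob's inequality give
\begin{gather}
P_u(x)\le Cu^{-d/2},\qquad P_u(0)\ge c(1+u)^{-d/2},\qquad E\sup_{s\le u}|X_s-X_0|^2\le Cu,\label{rw}\\
\sup_x|u^{d/2}P_u(x)-\varphi(x/\sqrt u)|\to0\qquad\text{as }u\to\infty,\ \lambda\to0,\label{lclt}
\end{gather}
where $\varphi$ is the centered normal density with covariance $\sigma^2I$.

Let $\pi_t(z)$ be the probability that independent walks from $0$ and $z$ meet by time $t$, and put $I(t)=\int_0^tP_{2u}(0)\,du$. For $t\ge3$, $I(t)$ is of order $\log t$ if $d=2$ and of order $1$ if $d\ge3$.

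\begin{lem}\label{walks}
\begin{itemize}
\item[(a)] For $t\ge3$, $1\le s\le t$ and $z\ne0$,
\[
\pi_t(z)\le\frac{Cs}{|z|^2}+\frac{C\log(2t/s)}{\log t},\qquad\text{and}\qquad\sum_y\pi_t(y)\le\frac{2t}{I(t)} .
\]
\item[(b)] For $a\ge1$ and $t>0$, two independent walks with any starting points are within distance $a$ at time $t$ with probability at most $Ca/\sqrt t$.
\item[(c)] For $t\ge3$, independent walks from the points of $A_0$ avoid each other up to time $t$ with probability at least $c(\log t)^{-C}$.
\end{itemize}
\end{lem}

The exact asymptotics in (c), for a fixed planar kernel, are in \cite[Proposition 1.3]{CMP}. The crude bound is enough here.

\begin{proof}
The difference of two walks is a walk run at double speed. By the strong Markov property,
\[
I(t)\,P(\text{walks from $0$ and $z$ meet during }[s,t])\le\int_s^{2t}P_{2u}(z)\,du .
\]
Taking $s=0$ and summing over $z$ gives the second bound in (a). For $s\ge1$, the probability on the left is at most $C\log(2t/s)/\log t$ if $d=2$. If $d\ge3$ it is at most $Cs^{-1/2}$, which obeys the same bound, as one sees by treating $s\le\sqrt t$ and $s>\sqrt t$ separately. A meeting before time $s$ has probability at most $Cs/|z|^2$ by \eqref{rw}. This proves (a), and (b) is immediate from \eqref{rw}.

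For (c), consider at most $M$ independent walks at mutual distances at least $u^{1/2-\eta}$, and run them for time $u$. Use (a) with $s=u^{1-3\eta}$, and (b). For a small fixed $\eta>0$ and all $u\ge u_0$, with probability at least $1/2$ no two of them meet and they end at mutual distances at least $u^{(1-\eta)/2}$. We may then repeat with $u$ replaced by $u^{(1-\eta)/(1-2\eta)}$. Starting with $u=u_0$, at most $C(1+\log\log t)$ rounds take us past time $t$.

The initial separation can be reached from $A_0$ in unit time, without collisions, with probability at least $c$. Fix $v$ with $p(v)>0$ and move the walks along $v$ one at a time, in decreasing order of $x\cdot v$, each by many fewer steps than the one before.
\end{proof}

\subsection{The coupling}

In $d=2$ almost every branching of the dual is soon undone by annihilation. We therefore observe the dual at intervals somewhat shorter than $1/\lambda$, and count only the branchings that are still visible. Put
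\[
\ell=\log(1/\lambda),\qquad\kappa=e^{-\sqrt\ell},\qquad R=\kappa/\lambda,\qquad D=\kappa\sqrt R .
\]
A \emph{step} is a copy of the dual, started from one particle and run for time $R$. Its \emph{radius} is the largest distance from the starting site to a site it visits. A step is
\begin{itemize}
\item \emph{plain} if it reads no rare mark;
\item \emph{regular} if it reads at most one rare mark and its final particles are at mutual distances at least $D$, and \emph{irregular} otherwise;
\item a \emph{fork} if it is regular and ends with more than one particle.
\end{itemize}
By parity, a step never ends empty. A step conditioned to be plain is a walk. Let $\rho$ be the probability of a fork.

\begin{lem}\label{step}
We have
\[
P(\text{not plain})\le C\kappa,\qquad P(\text{irregular})\le C\kappa^2,\qquad c\kappa\ell^{-C}\le\rho\le C\kappa .
\]
Moreover, if $F$ is the event that exactly one rare mark is read, then
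\[
E(\text{radius};F)\le C\kappa\sqrt R,\qquad E(\text{number of marks read};F)\le C\kappa R .
\]
\end{lem}

\begin{proof}
Until the second rare mark there are at most $M$ particles, so rare marks are read at rate at most $C\lambda$. The probabilities of reading at least one and at least two are thus at most $C\kappa$ and $C\kappa^2$.

Up to a density between $e^{-C\kappa}$ and $1$, the law of a step restricted to $F$ is as follows. Choose $s\in[0,R]$ and $A$ according to the measure $(r_\lambda-p_\lambda)(A)\,ds$. Run a walk to time $s$, replace it by $X_s+A$, and run annihilating walks for the remaining time. These are obtained from independent walks by deleting colliding pairs. The two expectation bounds now follow from \eqref{H1} and \eqref{rw}. By Lemma~\ref{walks}(b), the probability that $F$ occurs and two final particles are within distance $D$ is at most
\[
C\lambda\int_0^RD(R-s)^{-1/2}\,ds\le C\kappa^2 .
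\]
By \eqref{H2} and Lemma~\ref{walks}(c), the probability that $F$ occurs and more than one particle remains is at least $c\kappa\ell^{-C}$. The irregular steps, of probability at most $C\kappa^2$, are negligible in comparison.
\end{proof}

We never need the value of $\rho$, only that
\begin{equation}\label{scales}
\rho\to0,\qquad\kappa^2/\rho\to0,\qquad\log(1/\rho)=o(\log R).
\end{equation}

Define a branching random walk $(W_j)$ as follows. In each generation every particle makes an independent step. It is replaced by the final particles of that step if the step is regular, and is removed otherwise. We follow $W$ for $n\le t_*/\rho$ generations, where $t_*$ is fixed. The symbols $O$ and $o$ refer to $\lambda\to0$. Their implied constants may depend on $t_*$, whereas $c$ and $C$ do not. The spatial scale is
\[
L=\bigl\lceil\sqrt{R/\rho}\,\bigr\rceil .
\]

The mean number of offspring is at most $1+M\rho$. Hence $E|W_j|=O(1)$ for $j\le n$, and the expected total number of steps is $O(1/\rho)$. By Lemma~\ref{step} and \eqref{scales}, the expected numbers of forks, nonplain steps and irregular steps are $O(1)$, $O(\kappa/\rho)$ and $o(1)$. The radii of the regular nonplain steps have expected sum $O(\kappa\sqrt R/\rho)=o(L)$.

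The \emph{skeleton} of $W$ consists of its genealogy and its nonplain steps, each recorded relative to its starting site. Given the skeleton, the plain steps are independent walks. Call the skeleton \emph{tame} if there is no irregular step, there are at most $\sqrt\kappa/\rho$ nonplain steps, and their radii sum to at most $L$. By Markov's inequality,
\begin{equation}\label{tame}
P(\text{the skeleton is tame})=1-o(1).
\end{equation}

\begin{prop}\label{couple}
Take one site, or two sites at distance at least $D$. The duals from these sites, driven by the same marks, can be coupled with independent copies of $W$ so that, with probability $1-o(1)$ uniformly in the sites, each dual is the disjoint union of the current steps of its copy of $W$ at all times up to $nR$.
\end{prop}

\begin{proof}
By \eqref{dual} and the coupling described after it, the processes agree until a step is irregular or two steps of the same generation touch. By \eqref{tame}, it is enough to rule out touches between regular steps.

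Let $h(z)$ be the probability that independent steps from $0$ and $z$ are both regular and touch. Let $k(y)$ be the probability that a step from $0$ is regular and has a final particle at $y$. For independent copies of $W$ from $0$ and $z$, the expected number of touching pairs of regular steps, one from each copy, is $\sum_{0\le j<n}S_j(z)$, where
\[
S_j(z)=\sum_{y,y'}k^{*j}(y)\,k^{*j}(y')\,h(z+y'-y).
\]
Two particles of one generation descend either from the two initial sites or from two children of a fork. These ancestors are at distance at least $D$, and the expected number of such pairs of ancestors is $O(1)$. So it suffices to show that $\sum_jS_j(z)=o(1)$ uniformly in $|z|\ge D$.

For $j=0$, Lemma~\ref{walks}(a) with $s=\kappa^3R$ gives
\[
S_0(z)=h(z)\le C\kappa+\pi_R(z)\le C\kappa+C\log(2\kappa^{-3})/\log R=o(1).
\]

For $j\ge1$ we first bound $\|h\|_1$. Take independent steps $\zeta,\zeta'$ from $0$. Then $\|h\|_1$ is the expected size of $\{y-y':y\in\zeta_s,\ y'\in\zeta'_s,\ s\le R\}$ on the event that both are regular. The case in which both are plain contributes at most $2R/I(R)$, by Lemma~\ref{walks}(a). In the other cases the size is at most $M^2$ times one more than the number of marks read, so they contribute at most $C\kappa R$, by Lemma~\ref{step}. Since $\kappa I(R)\to0$, we get $\|h\|_1\le CR/I(R)$.

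Next, $k$ has total mass at most $1+M\rho$, and it is the sum of a multiple of $P_R$, coming from the plain steps, and a remainder of mass at most $C\kappa$. Expand $k^{*j}$ accordingly. By \eqref{rw}, the terms with at least $j/2$ plain factors have sum $O((jR)^{-d/2})$ in supremum norm. The other terms have total mass at most $2^j(C\kappa)^{j/2}$. As $h\le1$,
\[
\sum_{1\le j<n}S_j(z)=O\biggl(\frac{R}{I(R)}\sum_{j=1}^n(jR)^{-d/2}+\sqrt\kappa\biggr).
\]
The first term is $O(\log(1/\rho)/\log R)$ if $d=2$ and $O(R^{-1/2})$ if $d\ge3$. By \eqref{scales} the sum is $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{secblock}

Condition (i) of Proposition~\ref{crit} holds for small $\lambda$ by \eqref{H1} and \eqref{H2}, so it remains to verify (ii). For $z\in\Z^d$ let $Q_z=Lz+\{0,\dots,L-1\}^d$. Say that $\xi$ is \emph{mixed at} $z$ if each type occupies at least a quarter of $Q_z$. Write $\zeta^x$ for $\zeta^{\{x\}}$.

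\begin{lem}\label{onesite}
There are an integer $K$, independent of $\lambda$, and times $T=nR$ with $n=O(1/\rho)$, such that for small $\lambda$, all $\xi$ mixed at $0$ and all $|x|\le3L$,
\[
|EH(\xi,\zeta^x_T)|\le0.1,\qquad P\bigl(\zeta^x\text{ leaves }[-KL,KL]^d\text{ by time }T\bigr)\le0.1 .
\]
\end{lem}

\begin{proof}
Let $t\ge3$ be a large constant, and put $n_1=\lceil t^3/\rho\rceil$, $n_2=\lceil t^2/\rho\rceil$ and $n=n_1+n_2$. By Proposition~\ref{couple} it suffices to prove both bounds, with $0.09$ in place of $0.1$, for $W$ started from $x$. In $H(\xi,W_j)$ we count particles with multiplicity. Given a tame skeleton, each line of descent is a walk interrupted by nonplain steps whose radii sum to at most $L$.

We first show that many particles of $W_{n_1}$ are near the origin. Keep two children of each fork and give every other step one child. The size of generation $n_1$ then converges in law to that of a rate one Yule process at time $t^3$, which is geometric with mean $e^{t^3}$. With \eqref{tame}, this gives
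\[
P\bigl(|W_{n_1}|<e^{t^3/2}\bigr)\le e^{-t^3/2}+o(1).
\]
Given a tame skeleton, \eqref{rw} shows that each particle of $W_{n_1}$ lies outside $[-t^2L,t^2L]^d$ with probability at most $Cn_1R/((t^2-4)L)^2\le C/t$. By Markov's inequality, this cube contains at least $\frac12e^{t^3/2}$ particles, except with probability $C/t+o(1)$.

Now start a copy $W^y$ at a site $y$ of this cube, and run it for $n_2$ generations. With probability $e^{-t^2}+o(1)$ its skeleton is tame and has no fork. Given such a skeleton, its single final particle is at $y$ plus a fixed vector of norm at most $L$ plus the increment of a walk over time $(t^2+o(1))L^2$. By \eqref{lclt}, for small $\lambda$ and each $w\in Q_0$,
\[
P\bigl(W^y_{n_2}=\{w\}\bigr)\ge e^{-Ct^2}L^{-d}.
\]
Since $\xi$ is mixed at $0$, each value $\pm1$ of $H(\xi,W^y_{n_2})$ has probability at least $\frac14e^{-Ct^2}$. Hence $|EH(\xi,W^y_{n_2})|\le1-\frac12e^{-Ct^2}$.

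Different particles of $W_{n_1}$ have independent descendants. Therefore
\[
|EH(\xi,W_n)|\le E\prod_{y\in W_{n_1}}|EH(\xi,W^y_{n_2})|\le\frac Ct+\exp\Bigl(-\tfrac14e^{t^3/2-Ct^2}\Bigr)+o(1).
\]
Fix $t$ so large that this is below $0.09$ for small $\lambda$.

Finally, apply \eqref{rw} to each line of descent of a tame skeleton. Some step leaves $[-KL,KL]^d$ with probability at most
\[
E|W_n|\,\frac{CnR}{(K-4)^2L^2}+o(1)=O\bigl((K-4)^{-2}\bigr)+o(1).
\]
It remains to take $K$ large.
\end{proof}

\begin{lem}\label{block}
Let $\gamma>0$, and let $\lambda$ be small enough. For each $\xi$ mixed at $0$ there is an event $F_\xi$, determined by the marks in $[-KL,KL]^d\times[0,T]$, with $P(F_\xi)\ge1-\gamma$, on which the process started from $\xi$ is mixed at time $T$ at every $z$ with $|z|\le2$.
\end{lem}

\begin{proof}
Run the duals backward from time $T$. For $|x|\le3L$ and $i\in\{0,1\}$, let $F_i(x)$ be the event that $\zeta^x$ stays in $[-KL,KL]^d$ and $H(\xi,\zeta^x_T)=2i-1$. This event is determined by the marks in the box, and it implies $\xi_T(x)=i$. By Lemma~\ref{onesite} its probability is at least $0.45-0.1=0.35$.

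Let $F_\xi$ be the event that, for both $i$ and all $|z|\le2$, the event $F_i(x)$ occurs for at least a quarter of the $x\in Q_z$. By Proposition~\ref{couple}, the indicators of $F_i(x)$ and $F_i(x')$ have covariance $o(1)$ when $|x-x'|\ge D$. Since $D=o(L)$, Chebyshev's inequality gives $P(F_\xi)=1-o(1)$, uniformly in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Take $\gamma=36^{-(2K+1)}$ and fix any $\lambda$ small enough for Lemma~\ref{block}. Call $(z,j)$ \emph{closed} if $\xi_{jT}$ is mixed at $z$ but the corresponding event of that lemma, shifted by $(Lz,jT)$, fails. If $\xi_{jT}$ is mixed at $z$ and $(z,j)$ is not closed, then $\xi_{(j+1)T}$ is mixed at every $z'$ with $|z'-z|\le2$.

Fix $z\in\Z^d$ and $J\ge|z|$, and choose $z_0=0,z_1,\dots,z_J=z$ with $|z_{j+1}-z_j|\le1$. For $0\le j\le J$ and $i\ge0$ write $[j,i]=(z_j+ie_1,j)$, and call $j$ its column and $i$ its level. Any $m$ given points of this sheet are all closed with probability at most $36^{-m}$. Indeed, at least $m/(2K+1)$ of them have levels in a single residue class modulo $2K+1$. Those in a common column use disjoint boxes of marks, and we condition successively on the columns.

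We now count paths as in \cite{DDGHS}. An \emph{admissible path} is a self-avoiding path in the sheet that starts at level $0$ and uses only the moves
\[
[j,i]\to[j,i+1]\quad\text{if }[j,i]\text{ is closed},\qquad\qquad[j,i]\to[j\pm1,i-1].
\]
Let $U_j\ge0$ be the supremum of the levels reached in column $j$. A path with $m$ moves that ends in column $j$ is determined by its sequence of moves, and it makes at least $m/2$ upward moves. Hence
\begin{equation}\label{lip}
P(U_j\ge k)\le\sum_{m\ge k}3^m\,36^{-m/2}=2^{1-k}.
\end{equation}
In particular $U_j<\infty$ a.s. Erasing loops preserves the allowed moves. By maximality, then, $[j,U_j]$ is not closed and $|U_{j+1}-U_j|\le1$. So consecutive sites $z_j+U_je_1$ are at distance at most $2$.

Let $G$ be the nonempty cylinder set of configurations that are mixed at $ie_1$ for all $0\le i<k$. If $\xi_0\in G$ and $U_0<k$, induction on $j$ shows that $\xi_{jT}$ is mixed at $z_j+U_je_1$ for every $j\le J$. If also $U_J<k$, then $\xi_{JT}$ is nonconstant on $x+\Lambda$ for every $x\in Q_z$, where $\Lambda=[-kL,kL]^d\cap\Z^d$. By \eqref{lip},
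\[
P_\xi(\xi_{JT}\text{ is constant on }x+\Lambda)\le2^{2-k}\qquad\text{for }\xi\in G,\ x\in Q_z,\ J\ge|z| .
\]
As $z$ and $k$ are arbitrary, this is condition (ii) of Proposition~\ref{crit}.
\end{proof}

\section{Proofs of Theorems~\ref{thmLV} and~\ref{thmVMP}}\label{seclast}

\begin{proof}[Proof of Theorem~\ref{thmLV}]
We use the representation from \cite{NP} and \cite[Section 6]{CP14}. Summing over unordered pairs of distinct sites,
\[
f_0(0,\xi)f_1(0,\xi)=\sum_{\{y,z\}}p(y)p(z)1\{\xi(y)\ne\xi(z)\}.
\]
So with $\lambda=1-\alpha$, the rates \eqref{LV} have the form \eqref{canc} with
\[
r_\lambda(\{y\})=(1-\lambda)p(y),\qquad r_\lambda(\{0,y,z\})=\lambda p(y)p(z)\quad(0,y,z\text{ distinct}).
\]
Conditions \eqref{H1} and \eqref{H2} follow from \eqref{p}, and Theorem~\ref{thmmain} applies. The invariance properties of $\nu_{1/2}$ were noted after \eqref{nu}. Integrating \eqref{CC} shows that every stationary law is a mixture of $\delta_\zero$, $\delta_\one$ and $\nu_{1/2}$, which gives uniqueness.
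\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmVMP}]
Let $r^\vep$ be the measure representing $c_\vep$ in \eqref{canc}. Since $0=c_\vep(0,\zero)=\sum_{|A|\text{ even}}r^\vep(A)$, it charges only sets of odd cardinality. With $s_\vep=(r^\vep-p)/\vep^2$ we have
\begin{equation}\label{walsh}
c^*_\vep(0,\xi)=\tfrac12\sum_As_\vep(A)\bigl(1-H(\xi,A\Delta\{0\})\bigr).
\end{equation}
The functions $H(\cdot,B)$ are orthonormal under $\mu_{1/2}$, so for $A\ne\{0\}$,
\[
s_\vep(A)=-2\int c^*_\vep(0,\xi)H(\xi,A\Delta\{0\})\,d\mu_{1/2}.
\]
Given the $Z^j$, the function under the expectation in \eqref{vmp} depends only on the sites $0,Z^1,\dots,Z^{N_0}$, and it is uniformly bounded for small $\vep$. Hence
\[
|s_\vep(A)|\le b(A):=\vep_1^{-2}p(A)+C\,P\bigl(A\subset\{0,Z^1,\dots,Z^{N_0}\}\bigr).
\]
This gives \eqref{H1} with $\lambda=\vep^2$ and $M=N_0+1$.

Since $c^*_\vep\to c^*$ uniformly, $s_\vep(A)$ has a limit $s(A)$, which is nonnegative when $|A|\ge3$. By dominated convergence, \eqref{walsh} holds with $c^*$ and $s$ in place of $c^*_\vep$ and $s_\vep$. If $s(A)=0$ whenever $|A|\ge3$, then
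\[
f(u)=\sum_ys(\{y\})\,\langle\xi(y)-\xi(0)\rangle_u=0\qquad\text{for all }u,
\]
contrary to $f'(0)>0$. So \eqref{H2} holds, and Theorem~\ref{thmmain} applies.
\end{proof}

\end{document}
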